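\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sipco}[1]{\mathit{sipco}\left(#1\right)}
\newcommand{\tw}{\mathit{tw}}

\title{Additive quasi-isometry via graph partitions\\ and distances from a single root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a graph $G$ and all subdivisions of a graph $H$ have strong isometric path complexity at most $k$, and that $G$ has an honest $R$-bounded $H$-partition. Chakraborty and Vax\`es (2026) proved that if the partition is also ``nicely rooted'', then $G$ admits a $(1,33Rk^2)$-quasi-isometry to a graph whose treewidth is at most that of $H$. We give a short, self-contained proof of a stronger statement: the partition need not be nicely rooted, the target is a subdivision of $H$, and the additive distortion is at most $20Rk^2$.

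We subdivide $H$ so as to reproduce the distances from one vertex of $G$. A single argument, in which $G$ and the subdivision play interchangeable roles, then bounds the distortion in both directions.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and unweighted. They are also connected, except where they arise by deleting vertices.

A quasi-isometry (Definition~\ref{def:qi}) may distort distances by a multiplicative factor and by an additive term. When can the factor be avoided? It can be avoided for graphs quasi-isometric to trees~\cite{CDNRV,Kerr,BS}, to cacti~\cite{PS}, or to graphs of bounded pathwidth~\cite{NSS}, by passing to another target of the same kind. In general, changing the edge lengths of the target does not suffice~\cite{DHH}.

Georgakopoulos and Papasoglu~\cite{GP} asked for which graphs $J$ the absence of a $K$-fat $J$-minor forces a map of bounded additive distortion onto a $J$-minor-free graph. Disjoint unions of triangles have this property~\cite{ABBD}. The case $J=K_{2,t}$, raised by Albrechtsen, Distel, and Georgakopoulos~\cite{ADG}, was settled by Chakraborty and Vax\`es~\cite{CV} through a general theorem on graph partitions. The purpose of this paper is to give a simpler proof of that theorem. We first describe the three notions on which it rests.

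\paragraph*{Graph partitions}
An $H$-partition of $G$ divides $V(G)$ into parts indexed by the nodes of $H$, so that edges between different parts follow edges of $H$. If the parts are non-empty and have diameter at most $R$, and every edge of $H$ is used, then $G$ is quasi-isometric to $H$ with multiplicative factor $R+1$~\cite{ADG}. The factor arises because a path may lose up to $R$ in each part that it crosses. For additive distortion, the number of such losses has to be bounded.

\paragraph*{Layering partition}
The layering partition~\cite{BCD} splits each distance layer around a root into \emph{clusters}, according to which vertices can be joined without entering a lower layer. It has been used to build trees and cacti that preserve the distances from the root~\cite{BCD,CDNRV,PS}. Chakraborty and Vax\`es combine it with graph partitions in their notion of a \emph{nicely rooted} $H$-partition. Roughly, the layers of $H$ must be independent sets, each part must be a ball grown upwards from its lower boundary, and nodes in the same cluster of $H$ must have balls of the same radius. We omit the formal definition, since we never use it.

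\paragraph*{Strong isometric path complexity}
A graph has strong isometric path complexity at most $k$ if, for every choice of root, each isometric path can be covered by $k$ isometric paths starting at the root~\cite{CCFV,CF}. Chakraborty~\cite{C} observed that in such a graph it is enough to control the distortion along rooted isometric paths. We write $\sipco{G}$ for this parameter, $\langle H\rangle$ for the class of subdivisions of $H$, and $\tw$ for treewidth.

\paragraph*{Our results}
The main theorem of~\cite{CV} is the following.

\begin{theorem}[Chakraborty and Vax\`es~\cite{CV}]\label{thm:CV}
Let $k,R\geq 1$. Suppose that $\sipco{G}\leq k$, that $\sipco{\langle H\rangle}\leq k$, and that $G$ has an honest, nicely rooted, $R$-bounded $H$-partition. Then $G$ admits a $(1,33Rk^2)$-quasi-isometry to some graph $F$ with $\tw(F)\leq \tw(H)$.
\end{theorem}

We prove it in a stronger form.

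\begin{theorem}\label{thm:main}
Let $k,R\geq 1$. Suppose that $\sipco{G}\leq k$, that $\sipco{\langle H\rangle}\leq k$, and that $G$ has an honest $R$-bounded $H$-partition. Then $G$ admits a $(1,20Rk^2)$-quasi-isometry to some subdivision $F$ of $H$.
\end{theorem}

Subdividing edges does not increase treewidth, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:CV}. The proof of Theorem~\ref{thm:main} relies on no outside result.

\paragraph*{Overview of the proof}
Fix a vertex $r$ of $G$ and represent each part by a vertex of that part closest to $r$. Subdivide each edge of $H$ according to the difference between the distances of its two representatives from $r$. Every representative is then exactly as far from $r$ in the resulting graph $F$ as it is in $G$ (Lemma~\ref{lem:F}).

From here on we do not distinguish between $G$ and $F$. Call them $X$ and $Y$, in either order. A segment of a rooted isometric path of $X$ gives a path $Q$ in $H$ along which the distance from $r$ almost increases. The rooted isometric paths of $Y$ reach $Q$ through at most $k$ nodes (Lemma~\ref{lem:sep}). We can therefore descend from the top of $Q$ to its bottom along at most $k$ of these paths, losing $O(R)$ for each (Lemma~\ref{lem:rooted}). Since an arbitrary isometric path of $X$ is covered by $k$ rooted ones, the total loss is $O(Rk^2)$ (Lemma~\ref{lem:all}).

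Several ingredients come from earlier work. Taking differences of root distances as edge lengths is the construction of~\cite{CV}. Lemma~\ref{lem:sep}, the idea of its proof, and the descent through at most $k$ nodes are also from~\cite{CV}, where they serve for one of the two inequalities. The passage from rooted pairs to all pairs is from~\cite{C}.

What is new is that the descent needs only an almost monotone path, and that in this form it proves both inequalities. In~\cite{CV}, the conditions on layers, balls and clusters are used to show that rooted isometric paths of $G$ project to rooted isometric paths of $H$. The two directions are then analysed separately, with different maps, for a target with pendant paths. We need neither this structural analysis, nor the pendant paths, nor the second argument.

\paragraph*{A consequence}
The application in~\cite{CV} also becomes shorter. There, the construction of~\cite{ADG} has to be re-examined to check that it is nicely rooted. With Theorem~\ref{thm:main}, the results of~\cite{ADG} can be used as stated.

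\begin{theorem}[\cite{CV}]\label{thm:K2t}
For all integers $K\geq 1$ and $t\geq 3$ there is a constant $c$ such that every graph with no $K$-fat $K_{2,t}$-minor admits a $(1,c)$-quasi-isometry to a $K_{2,t}$-minor-free graph.
\end{theorem}

\section{Preliminaries}

We write $d_G(u,v)$ for distance in $G$. A path is \emph{isometric} if it is a shortest path between its ends, and \emph{$r$-rooted} if $r$ is one of its ends. The pair $(u,v)$ is an \emph{$r$-rooted pair} if some isometric $(r,v)$-path contains $u$.

A \emph{subdivision} of $H$ is obtained by replacing the edges of $H$ with internally disjoint paths of length at least one. We recall why this does not increase treewidth. A subdivided tree is a tree. If $H$ is not a tree, then $\tw(H)\geq 2$, and a new vertex $w$ on an edge $gh$ can be placed in a new bag $\{g,h,w\}$, attached to any bag that contains $g$ and $h$.

\subsection{Quasi-isometry and graph partitions}

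\begin{definition}\label{def:qi}
An \emph{$(M,c)$-quasi-isometry} from $G$ to $F$ is a map $f\colon V(G)\to V(F)$ such that
\[
M^{-1}d_G(u,v)-c\leq d_F(f(u),f(v))\leq M\,d_G(u,v)+c
\]
for all $u,v\in V(G)$, and every vertex of $F$ is within distance $c$ of the image of $f$.
\end{definition}

The vertices of $H$ are called \emph{nodes}. An \emph{$H$-partition} of $G$ is a partition $(V_h:h\in V(H))$ of $V(G)$ in which distinct parts $V_g,V_h$ are joined by an edge only if $gh\in E(H)$. It is \emph{honest} if no part is empty and $V_g,V_h$ are joined by an edge whenever $gh\in E(H)$. It is \emph{$R$-bounded} if any two vertices of the same part are at distance at most $R$ in $G$.

The next definition will apply to both the source and the target.

\begin{definition}\label{def:thick}
An \emph{$R$-thickening} of $H$ is a graph $X$ with $V(H)\subseteq V(X)$, together with an honest $H$-partition of $X$ in which the part indexed by $h$ contains $h$ and consists of vertices at distance at most $R$ from $h$ in $X$. For $v\in V(X)$, we write $\bar v$ for the node whose part contains $v$.
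\end{definition}

We use two immediate properties of an $R$-thickening $X$. First, honesty gives
\begin{equation}\label{eq:edge}
d_X(g,h)\leq 2R+1\qquad\text{whenever $g$ and $h$ are equal or adjacent in $H$.}
\end{equation}
Second, the map $w\mapsto\bar w$ turns a $(u,v)$-path $P$ of $X$ into a sequence of nodes in which consecutive terms are equal or adjacent. Shortcutting at repeated nodes leaves a subsequence that is a $(\bar u,\bar v)$-path of $H$. We call such a path a \emph{trace} of $P$.

\subsection{Strong isometric path complexity and two lemmas}

\begin{definition}[\cite{CCFV,CF}]
The \emph{strong isometric path complexity} $\sipco{G}$ is the least integer $k$ with the following property: for every vertex $r$ and every isometric path $P$ of $G$, there are at most $k$ isometric $r$-rooted paths whose union contains $V(P)$.
\end{definition}

The inequality $\sipco{\langle H\rangle}\leq k$ means that $\sipco{F}\leq k$ for every subdivision $F$ of $H$. The following consequence of it was found in~\cite{CV}.

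\begin{lemma}\label{lem:sep}
Suppose that $\sipco{\langle H\rangle}\leq k$. For every node $r$ and every path $Q$ of $H$, there is a set $A\subseteq V(Q)$ with $|A|\leq k$ that meets every path of $H$ from $r$ to $Q$.
\end{lemma}

\begin{proof}
If $r\in V(Q)$, take $A=\{r\}$. Otherwise let $C$ be the component of $H-V(Q)$ containing $r$, and let $A$ be the set of nodes of $Q$ with a neighbour in $C$. Every path from $r$ to $Q$ meets $A$.

To bound $|A|$, put $n=|V(H)|$ and subdivide $H$ as follows. The edges of $C$ and of $Q$ keep length $1$, each edge $ca$ with $c\in V(C)$ and $a\in A$ gets length $2n-d_C(r,c)$, and all other edges get length $2n$. Every edge outside $Q$ with an end in $Q$ now has length greater than $n$, so $Q$ is isometric. Every path from $r$ to $Q$ has length at least $2n$, and each $a\in A$ is reached by one of length exactly $2n$. The nodes of $A$ are thus equidistant from $r$, so an isometric $r$-rooted path contains at most one of them. Hence $|A|\leq k$.
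\end{proof}

The second lemma adds up the losses along a path. We apply it twice.

\begin{lemma}\label{lem:seq}
Let $e_0=0,e_1,\dots,e_n$ be real numbers, let $\alpha,\beta\geq 0$, and let $J\subseteq\{0,\dots,n\}$ with $|J|\leq k$. Suppose that
\begin{enumerate}[label=(\roman*),noitemsep]
\item\label{it:step} $e_i\leq e_{i-1}+\alpha$ for $1\leq i\leq n$;
\item\label{it:jump} for $0\leq i\leq n$, there is $j\in J$ with $j\leq i$ and $e_i\leq e_j+\beta$.
\end{enumerate}
Then $e_n\leq k\beta+(k-1)\alpha$.
\end{lemma}

\begin{proof}
Start at the index $n$. From the current index $i$, jump to an index $j$ given by~\ref{it:jump}. Stop if $j=0$; otherwise step to $j-1$ and repeat. The targets of the jumps strictly decrease, so we stop after at most $k$ jumps and $k-1$ steps. A jump lowers the current term by at most $\beta$, and a step by at most $\alpha$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

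Let $G,H,k,R$ be as in the theorem, and let $(V_h:h\in V(H))$ be the given partition.

\subsection{Construction of $F$}

Fix any vertex $r$ of $G$. In each part $V_h$ choose a vertex closest to $r$, and identify the node $h$ with this vertex. Then $G$ is an $R$-thickening of $H$, and $r$ is a node. For each node $h$, put
\[
\lambda(h)=d_G(r,h)=\min\{d_G(r,v):v\in V_h\}.
\]
Let $F$ be obtained from $H$ by replacing each edge $gh$ with a path $P_{gh}$ of length
\[
\max\{1,\,|\lambda(g)-\lambda(h)|\}.
\]

\subsection{Structure of $F$}

\begin{lemma}\label{lem:F}
The graph $F$ is an $R$-thickening of $H$, and $d_F(r,h)=\lambda(h)$ for every node $h$.
\end{lemma}

\begin{proof}
Let $gh\in E(H)$. By honesty, some vertex of $V_h$ is within distance $R+1$ of $g$ in $G$, so $\lambda(h)\leq\lambda(g)+R+1$. The same holds with $g$ and $h$ exchanged, so $P_{gh}$ has length at most $R+1$. For each edge $gh$, place all internal vertices of $P_{gh}$ in the part of one of its ends. This makes $F$ an $R$-thickening of $H$.

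Each $P_{gh}$ has length at least $|\lambda(g)-\lambda(h)|$, and $\lambda(r)=0$, so $d_F(r,h)\geq\lambda(h)$. We prove the reverse inequality by induction on $\lambda(h)$, the case $h=r$ being trivial. If $h\neq r$, then $h$ has a neighbour in $G$ that is closer to $r$. This neighbour lies in a part $V_g$ with $\lambda(g)<\lambda(h)$. Hence $gh\in E(H)$, and $d_F(r,h)\leq d_F(r,g)+\lambda(h)-\lambda(g)=\lambda(h)$.
\end{proof}

\subsection{Upper bounds on distances of rooted pairs}

From now on, $(X,Y)$ stands for either $(G,F)$ or $(F,G)$. In both cases $X$ and $Y$ are $R$-thickenings of $H$, we have $\sipco{X}\leq k$, and
\[
d_X(r,h)=d_Y(r,h)=\lambda(h)\qquad\text{for every node }h.
\]
We use nothing else about $X$ and $Y$. The notation $\bar v$ refers to the partition of $X$.

\begin{lemma}\label{lem:rooted}
If $(u,v)$ is an $r$-rooted pair in $X$, then $d_Y(\bar u,\bar v)\leq d_X(u,v)+16Rk$.
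\end{lemma}

\begin{proof}
Let $P$ be the $(u,v)$-subpath of an isometric $(r,v)$-path of $X$ through $u$. Let $Q=z_0z_1\dots z_n$ be a trace of $P$, so that $z_0=\bar u$ and $z_n=\bar v$. The distance from $r$ increases along $P$, and replacing a vertex $w$ with $\bar w$ changes that distance by at most $R$. Therefore
\begin{equation}\label{eq:mono}
\lambda(z_i)\leq\lambda(z_m)+2R\qquad\text{whenever }i\leq m.
\end{equation}
For a node $z$, let
\[
e(z)=\lambda(z_0)+d_Y(z_0,z)-\lambda(z),
\]
the extra length needed to travel from $r$ to $z$ in $Y$ by way of $z_0$. Then $e(z_0)=0$, and the triangle inequality in $Y$ gives, for all nodes $z,z'$,
\begin{equation}\label{eq:lip}
|e(z)-e(z')|\leq 2\,d_Y(z,z').
\end{equation}

Let $A$ be the set given by Lemma~\ref{lem:sep} for $r$ and $Q$. For $a\in A$, let $j(a)$ be the least index $j$ with $d_Y(a,z_j)\leq 4R$; it exists because $a\in V(Q)$. We apply Lemma~\ref{lem:seq} with
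\[
e_i=e(z_i),\qquad J=\{j(a):a\in A\},\qquad \alpha=6R,\qquad\beta=10R.
\]
Condition~\ref{it:step} follows from \eqref{eq:edge} and \eqref{eq:lip}, since $2(2R+1)\leq 6R$.

To check~\ref{it:jump}, fix $i$ and take an isometric $(r,z_i)$-path of $Y$. A trace of this path meets $A$, so the path passes within distance $R$, in $Y$, of some $a\in A$. Consequently
\begin{equation}\label{eq:gate}
d_Y(a,z_i)\leq\lambda(z_i)-\lambda(a)+2R.
\end{equation}
Using $d_Y(z_0,z_i)\leq d_Y(z_0,a)+d_Y(a,z_i)$ with \eqref{eq:gate}, and then \eqref{eq:lip}, we get
\[
e(z_i)\leq e(a)+2R\leq e(z_{j(a)})+10R.
\]
It remains to see that $j(a)\leq i$. Write $a=z_m$. If $m\leq i$, then $j(a)\leq m\leq i$. If $m>i$, then \eqref{eq:mono} and \eqref{eq:gate} give $d_Y(a,z_i)\leq 4R$, and again $j(a)\leq i$.

Lemma~\ref{lem:seq} now yields $e(\bar v)\leq 16Rk-6R$. Since $\lambda(\bar v)-\lambda(\bar u)\leq d_X(\bar u,\bar v)\leq d_X(u,v)+2R$, we conclude that
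\[
d_Y(\bar u,\bar v)=\lambda(\bar v)-\lambda(\bar u)+e(\bar v)\leq d_X(u,v)+16Rk.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{lemma}\label{lem:all}
For all nodes $g$ and $h$, we have $d_Y(g,h)\leq d_X(g,h)+18Rk^2$.
\end{lemma}

\begin{proof}
Let $v_0v_1\dots v_n$ be an isometric $(g,h)$-path of $X$, and put $e_i=d_Y(g,\bar v_i)-i$. Then $e_0=0$, and $e_i\leq e_{i-1}+2R$ by \eqref{eq:edge} applied to $Y$.

Cover $\{v_0,\dots,v_n\}$ by at most $k$ isometric $r$-rooted paths of $X$, each meeting this set. For each covering path, put into $J$ the least index $j$ such that the path contains $v_j$. For every $i$ there is then $j\in J$ with $j\leq i$ such that $v_j$ and $v_i$, in some order, form an $r$-rooted pair. Lemma~\ref{lem:rooted} gives $d_Y(\bar v_j,\bar v_i)\leq i-j+16Rk$, and so $e_i\leq e_j+16Rk$. By Lemma~\ref{lem:seq},
\[
d_Y(g,h)-d_X(g,h)=e_n\leq 16Rk^2+2R(k-1)\leq 18Rk^2.\qedhere
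\]
\end{proof}

Define $f\colon V(G)\to V(F)$ by $f(v)=h$ for $v\in V_h$. Let $u\in V_g$ and $v\in V_h$. Then $d_G(u,v)$ and $d_G(g,h)$ differ by at most $2R$. Applying Lemma~\ref{lem:all} to both choices of $(X,Y)$, we obtain
\[
|d_F(f(u),f(v))-d_G(u,v)|\leq|d_F(g,h)-d_G(g,h)|+2R\leq 20Rk^2.
\]
The image of $f$ is $V(H)$, and by Lemma~\ref{lem:F} every vertex of $F$ is within distance $R$ of it. Thus $f$ is a $(1,20Rk^2)$-quasi-isometry. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:CV}.\qed

\section{Proof of Theorem~\ref{thm:K2t}}\label{sec:K2t}

A multigraph is a \emph{$K$-fat minor} of $G$ if it has a minor model in $G$ whose branch sets and branch paths are pairwise at distance at least $K$, except that a branch path meets the branch sets of its two ends~\cite{GP}. We write $\Theta_t$ for the $2$-connected multigraph formed by $t\geq 3$ parallel edges. Subdividing each of its edges once gives $K_{2,t}$. This section uses the following two results.

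\begin{theorem}[{\cite[Theorem~3.1 and Lemma~2.1]{ADG}}]\label{thm:ADG}
Let $K\geq 1$ and $t\geq 3$ be integers.
\begin{enumerate}[label=(\alph*),noitemsep]
\item\label{it:part} There is $R=R(K,t)\geq 1$ such that every graph $G$ with no $K$-fat $K_{2,t}$-minor has an honest $R$-bounded $H$-partition, for some graph $H$ all of whose $2$-connected multigraph minors are $K$-fat minors of $G$.
\item\label{it:theta} A graph with a $3K$-fat $\Theta_t$-minor has a $K$-fat $K_{2,t}$-minor.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{CF}]\label{thm:CF}
For all integers $K\geq 1$ and $t\geq 3$ there is $k=k(K,t)$ such that $\sipco{G}\leq k$ for every graph $G$ with no $K$-fat $K_{2,t}$-minor.
\end{theorem}

Let $G$ have no $K$-fat $K_{2,t}$-minor, and hence no $3K$-fat one. Theorem~\ref{thm:ADG}\ref{it:part}, applied with $3K$, gives an honest $R$-bounded $H$-partition with $R=R(3K,t)$. By Theorem~\ref{thm:ADG}\ref{it:theta}, $H$ has no $\Theta_t$-minor. Since $\Theta_t$ has minimum degree at least $3$, subdividing edges cannot create a $\Theta_t$-minor. Every graph in $\langle H\rangle$ is therefore $K_{2,t}$-minor-free. Theorem~\ref{thm:CF} now bounds both $\sipco{G}$ and $\sipco{\langle H\rangle}$ by $k=k(K,t)$, and Theorem~\ref{thm:main} gives the result with $c=20Rk^2$.\qed

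\section{Conclusion}

Under the complexity assumptions of~\cite{CV}, the distances from a single root determine all distances between the nodes of an $R$-thickening of $H$, up to an additive error. This is why any honest bounded partition suffices. The assumption on $G$ was used only at the root $r$, which we were free to choose. So Theorem~\ref{thm:main} remains true if $G$ has the covering property for just one root, that is, if its \emph{isometric path complexity}~\cite{CCFV} is at most $k$.

Let $U_t$ be the fan formed by a $t$-vertex path and one further vertex adjacent to all of it. Chakraborty and Vax\`es ask for the analogue of Theorem~\ref{thm:K2t} for $U_t$, and note that no nicely rooted partition is known in that case. Theorem~\ref{thm:CF} also holds for $U_t$~\cite{CF}. It would therefore be enough to find any honest bounded partition over a graph whose subdivisions are all $U_t$-minor-free.

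Finally, each of the two applications of Lemma~\ref{lem:seq} contributes a factor $k$. We do not know whether both factors are needed.

\begin{question}
Does Theorem~\ref{thm:main} hold with additive distortion $O(Rk)$?
\end{question}

\end{document}
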